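\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Mod}{\text{-}\mathbf{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Extension groups of analytic functors\\ and the Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

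\begin{abstract}
We give a short proof of Djament's comparison theorem between extension groups computed among analytic functors on an additive category and among all functors. Over $\Fp$ we recover his statement exactly. With values in abelian groups or in a Grothendieck category, the statement is false without a further hypothesis. We prove it under a corrected hypothesis, which is necessary and sufficient for every category of modules.
\end{abstract}

\noindent{\em Keywords}: functor categories; analytic functors; extension groups; augmentation ideal; Artin--Rees lemma.

\smallskip
\noindent{\em MSC classification}: 18A25, 18G15 (13E05, 18E05, 20J05).

\section*{Introduction}

A functor from an additive category to an abelian one is {\em polynomial}, in the sense of Eilenberg and Mac Lane \cite{EML}, when its cross effects of high order vanish. It is {\em analytic} when it is the union of its polynomial subfunctors. Extension groups between such functors, of which Mac Lane cohomology is the basic instance (see \cite{FLS}), are usually computed among all functors. One may ask whether the answer changes when only analytic functors are allowed.

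Pirashvili \cite{P93} obtained a first comparison, for sources with torsion-free morphism groups and with one argument additive. Djament \cite{Dj} took up the general case and discovered the role of bounded torsion. Over $\Fp$, his proof goes through explicit stable ranges. It uses Koszul complexes on the associated graded of a group algebra, generalized Dold--Puppe stabilizations, and noetherianity of polynomial functors. Characteristic zero is treated separately, and other targets are reached by spectral sequences. For functors on {\em free} groups, Djament, Pirashvili and Vespa \cite{DPV} have a much more direct argument. It rests on the exactness of the bar complex
\[
\cdots\to I\otimes I\otimes I^n\to I\otimes I^n\to I^{n+1}\to 0,
\]
where $I$ is the augmentation ideal of the group ring.

For abelian groups this complex is not exact. Our observation is that it is exact {\em as a tower in $n$}, and that this is enough. For one finitely generated group, this is a known consequence of the Artin--Rees lemma. Since the homology of the complex is a polynomial functor of the group, one group controls all those with a given torsion bound. A single induction on the cohomological degree then proves the comparison theorem in all characteristics at once. No spectral sequence and no result of \cite{Dj} is used.

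The main statement of \cite{Dj} (Th\'eor\`eme~1.13) cannot be proved as it stands, because it has counterexamples. They appear, for instance, with values in abelian groups when the source has torsion at infinitely many primes. We therefore prove a corrected statement. For module categories it covers exactly the cases in which the conclusion is true. The characterization over $\Fp$ needs no change. We do not discuss the explicit stable ranges for functors of bounded degree. All our comments on \cite{Dj} refer to its arXiv text.

\section{Statement of the results}

\begin{hyp}
Throughout, $\A$ is an essentially small additive category and $\E$ is a Grothendieck category.
\end{hyp}

Let $\F$ be the category of all functors $\A\to\E$, and $\F_\infty$ the full subcategory of analytic functors. The latter is closed under subobjects, quotients and direct sums. For analytic $F$ and $G$, the inclusion induces maps
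\[
\theta^j:\Ext^j_{\F_\infty}(F,G)\to\Ext^j_{\F}(F,G).
\]
We say that {\em comparison holds} if they are bijective for all $j$, $F$ and $G$. An $\Ext$ without subscript is computed in $\F$. We write ${}_mT$ for the kernel of multiplication by $m$ on $T$.

We first recall the condition considered by Djament.
\begin{itemize}
\item[(D)] For each object $a$ and each prime $p$, some power of $p$ kills the $p$-primary torsion of all the groups $\A(a,b)$.
\end{itemize}
Th\'eor\`eme~1.13 of \cite{Dj} makes three assertions:
\begin{itemize}
\item[($\alpha$)] (D) implies that comparison holds, for every $\E$;
\item[($\beta$)] for $\E=\Ab$, comparison implies (D);
\item[($\gamma$)] for $\E=\Ab$, a failure of (D) is detected by some $\theta^j$ with $j\le3$ on additive functors.
\end{itemize}
It is deduced there from the following theorem, which we prove again.

\begin{thm}[Djament {\cite[Th\'eor\`eme 1.8]{Dj}}]\label{thp}
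For $\E=\Fp\Mod$, the following are equivalent.
\begin{enumerate}
\item For each $a$, some power of $p$ kills the $p$-primary torsion of all the groups $\A(a,b)$.
\item Comparison holds.
\item The map $\theta^2$ is bijective on functors of degree at most $1$.
\end{enumerate}
\end{thm}

Over the integers, the characterization reads as follows. It contains ($\beta$).

\begin{thm}\label{thz}
For $\E=\Ab$, the following are equivalent.
\begin{enumerate}
\item For each $a$, some integer $N\ge1$ kills the torsion of all the groups $\A(a,b)$.
\item Comparison holds.
\item The map $\theta^2$ is bijective on functors of degree at most $2$.
\end{enumerate}
\end{thm}

Both theorems come from one result. Let $k_\E\subset\Q$ be obtained from $\Z$ by inverting the primes that act invertibly on all objects of $\E$. An object $T$ has {\em bounded $N$-torsion} if ${}_{N^e}T={}_{N^{e+1}}T$ for some $e$.

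\begin{thm}\label{main}
Consider the following condition.
\begin{itemize}
\item[\rm(B)] For each object $a$ there is an integer $N\ge1$ such that $N$ kills the torsion of $k_\E\otimes\A(a,b)$ for all $b$, and $\E$ is generated by objects with bounded $N$-torsion.
\end{itemize}
\begin{enumerate}
\item If {\rm(B)} is satisfied, then comparison holds.
\item Let $\E=\Lambda\Mod$ for a ring $\Lambda$. If $\theta^2$ is surjective on functors of degree at most $2$, then {\rm(B)} is satisfied, with $\Lambda$ as the generator.
\end{enumerate}
\end{thm}

\begin{rem}
Condition (D) implies (B) whenever $\E$ is linear over a field or over some $\Z/m$, so ($\alpha$) is true for these targets. Condition (B) is automatic if $\E$ is $\Q$-linear or if the groups $\A(a,b)$ are torsion-free: take $N=1$. Its requirement on generators is automatic if $\E$ is locally noetherian.
\end{rem}

\begin{ex}\label{cex}
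Part 2 of Theorem~\ref{main} shows that ($\alpha$) fails in two ways.
\begin{enumerate}
\item Let $\E=\Ab$, and let $\A$ consist of the finitely generated abelian groups whose torsion subgroup has squarefree exponent. Then (D) holds. But the inclusion functor $V=\A(\Z,-)$ has torsion at every prime, so comparison fails. The proof of Lemma~\ref{test2} exhibits a class in $\Ext^2(V\otimes V,\Tor(V,V))$ outside the image of $\theta^2$.
\item Let $\A$ consist of the finite-dimensional $\Fp$-vector spaces, and let $\E=\Lambda\Mod$ with $\Lambda=\prod_i\Z/p^i$. Again (D) holds. Comparison fails because $\Lambda$ has unbounded $p$-torsion.
\end{enumerate}
In \cite{Dj}, the step at fault is the change of target category in \S2.2.
\end{ex}

Finally, the next proposition explains why quadratic functors appear in Theorem~\ref{thz}. It refutes ($\gamma$), since the category of finitely generated $\Z[1/2]$-modules does not satisfy (D). It is not used elsewhere.

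\begin{pr}\label{low}
If $\A$ is $\Z[1/2]$-linear and $\E=\Ab$, then $\theta^j$ is bijective on additive functors for $j\le3$.
\end{pr}

\section{Tools and first reductions}

In this section $k$ is a subring of $k_\E$, and tensor products are taken over $k$. For a $k$-module $M$ and an object $T$ of $\E$, the object $M\otimes T$ is defined by $k\otimes T=T$ and commutation with colimits in $M$. Objects of $\E$ are also regarded as constant functors.

\subsection{Difference functors}

For an abelian group $U$, let $I(U)$ be the augmentation ideal of $k[U]$. Given an object $a$ of $\A$, we put
\[
V=\A(a,-),\qquad P=k[V],\qquad I=I(V),\qquad
\Delta F(b)=\ker\big(F(a\oplus b)\to F(b)\big).
\]
The functor $\Delta$ is exact and commutes with colimits. It lowers the polynomial degree, so it preserves analytic functors.

A morphism $\psi:X\to F(a\oplus-)$ gives a morphism $P\otimes X\to F$, equal to $F(f,\mathrm{id}_b)\psi_b$ on the summand $X(b)$ indexed by $f:a\to b$. This is a bijection; its inverse uses the summand indexed by $a\to a\oplus b$. Removing the summand $k$ of $P=k\oplus I$, we see that $I\otimes-$ is left adjoint to $\Delta$. Likewise, the constant functor construction is left adjoint to evaluation at $0$. All these functors are exact, so there are natural isomorphisms
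\begin{equation}\label{adj}
\Ext^*(I\otimes X,F)\simeq\Ext^*(X,\Delta F),\qquad
\Ext^*(T,F)\simeq\Ext^*_\E(T,F(0)),
\end{equation}
and $\Ext^*(P\otimes T,F)\simeq\Ext^*_\E(T,F(a))$.

The power $I^n$ is a quotient of $I^{\otimes n}$. We thus get the following form of Pirashvili's vanishing lemma \cite{P88}:
\begin{equation}\label{van}
\Hom(I^n\otimes X,F)=\Hom(I^{\otimes n}\otimes X,F)=0\quad\text{if }\deg F<n.
\end{equation}
The functor $(P/I^n)\otimes T$ has degree less than $n$, because $I^i/I^{i+1}$ is a quotient of $(I/I^2)^{\otimes i}$ and $I/I^2$ is additive. By \eqref{van}, every morphism from $P\otimes T$ to a functor of degree less than $n$ factors through it. Hence the functors $(P/I^n)\otimes T$ generate $\F_\infty$ as $a$, $n$ and $T$ vary.

\subsection{Effaceable classes}

Let $F$ and $G$ be analytic. A class in $\Ext^j(F,G)$ is {\em effaceable} if it pulls back to zero along some epimorphism $F'\to F$ with $F'$ analytic. A jointly epimorphic family would do as well, since $\Ext$ turns sums into products. The following criterion is standard, in the manner of \cite{Gr}.

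\begin{lm}\label{eff}
Fix $G$ and $j\ge1$. If $\theta^{j-1}$ is bijective for all $F$, then $\theta^j$ is injective, and its image is the set of effaceable classes. In particular, comparison holds if all classes of positive degree are effaceable.
\end{lm}

\begin{proof}
Let $0\to K\to F'\to F\to0$ be exact in $\F_\infty$. In either category, the classes of degree $j$ killed by $F'\to F$ form the cokernel of $\Ext^{j-1}(F',G)\to\Ext^{j-1}(K,G)$. By hypothesis, $\theta$ identifies the two cokernels. Moreover, every class in $\Ext^j_{\F_\infty}(F,G)$ is killed by some such epimorphism, namely the last map of a Yoneda extension representing it. The last assertion follows by induction, as $\theta^0$ is bijective.
\end{proof}

\subsection{A uniform Artin--Rees lemma}

A tower $(M_n)_{n\ge1}$ is {\em pro-zero} if for each $n$ there is $m\ge n$ such that $M_m\to M_n$ is zero. This property passes to subtowers and extensions. The next lemma is due to Andr\'e and Quillen (see \cite[Theorem 1.1]{Mo}).

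\begin{lm}\label{aq}
Let $J$ be an ideal of a commutative noetherian ring $R$, and $M$ a finitely generated $R$-module. For $t\ge1$, the tower $\Tor^R_t(M,R/J^n)$ is pro-zero.
\end{lm}

\begin{proof}
Write $M=L/K$ with $L$ free of finite rank. For $t=1$ the tower is $(K\cap J^nL)/J^nK$, and the Artin--Rees lemma says that $K\cap J^mL\subset J^nK$ for large $m$. For $t>1$, replace $(M,t)$ by $(K,t-1)$.
\end{proof}

Let $\mathfrak{A}_N$ be the category of abelian groups $U$ such that $N$ kills the torsion of $k\otimes_\Z U$.

\begin{pr}\label{unif}
Let $s\ge0$ and let $p$ be a prime. The towers of functors on $\mathfrak{A}_N$ given by
\[
\Phi_n(U)=H_s\big(U;I(U)^n\big)\qquad\text{and}\qquad\Phi_n(U)={}_p\big(k[U]/I(U)^n\big)
\]
are pro-zero. That is, $m$ can be chosen independently of $U$.
\end{pr}

\begin{proof}
Put $R=k[U]$. In both cases $\Phi_n(U)=\Tor_t^R(M,R/I(U)^n)$, with $(t,M)=(s+1,k)$ or $(1,R/p)$. By Lemma~\ref{aq}, the tower is pro-zero at each finitely generated $U$. The functor $\Phi_n$, defined on all abelian groups, has three further properties.

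(a) It commutes with filtered colimits.

(b) It inverts the projection $U\times U'\to U$ when $U'$ is finite of order invertible in $k$. Indeed, the idempotent $\varepsilon=|U'|^{-1}\sum_{u\in U'}[u]$ splits off $k[U]$ as a factor of the ring $k[U\times U']$, and $1-\varepsilon$ lies in every power of the augmentation ideal.

(c) It is polynomial. In the second case it is a subfunctor of $k[U]/I(U)^n$. In the first, write $U=U_1\times\dots\times U_e$, and compute $H_t(U;R/I(U)^n)$ with the tensor product of the normalized bar resolutions of the $U_i$. The term of degree $t$ is
\[
\bigoplus_{t_1+\dots+t_e=t}I(U_1)^{\otimes t_1}\otimes\dots\otimes I(U_e)^{\otimes t_e}\otimes R/I(U)^n .
\]
Now $R/I(U)^n$ is spanned by products of fewer than $n$ elements of the ideals $I(U_i)$. So this term is spanned by elements involving fewer than $t+n$ of the $U_i$. For $e\ge t+n$ its cross effect in $(U_1,\dots,U_e)$ vanishes, and so does that of the homology.

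Fix $n$, let $d$ bound the degree of $\Phi_n$, and put $W=\Z\oplus\bigoplus_{q\mid N}\Z/q$. Choose $m$ such that $\Phi_m(W^d)\to\Phi_n(W^d)$ is zero. The image of $\Phi_m\to\Phi_n$ is a functor of degree at most $d$ that vanishes on $W^d$. By the cross effect decomposition, it vanishes on every $W^r$, hence on every direct summand of $W^r$. A finitely generated group in $\mathfrak{A}_N$ is the product of such a summand and a finite group of order invertible in $k$. We conclude by (b), and then by (a).
\end{proof}

\subsection{Passing to a general target}

For $\E=\Ab$, the reader may take $T=\Z$ until the end of \S\ref{suff} and read ``locally zero'' as ``zero''. The two devices of this subsection are then unnecessary.

\begin{lm}\label{tors}
Suppose that $V$ takes values in $\mathfrak{A}_N$ and that $T$ has bounded $N$-torsion. Then the tower $K_n(T)=\ker(I^n\otimes T\to P\otimes T)$ is pro-zero.
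\end{lm}

\begin{proof}
As $k$ is principal, $I^n$ takes free values, so $K_n$ is left exact in $T$. The object $T$ has a finite filtration in which each quotient is killed by a prime or has no $N$-torsion. It suffices to treat these two cases.

If $pT=0$, then $K_n(T)={}_p(P/I^n)\otimes_{\Fp}T$, and Proposition~\ref{unif} applies.

If ${}_NT=0$, then $T$ embeds in $T[1/N]$, so we may assume that $T$ is linear over $k'=k[1/N]$. For finitely generated $U$ in $\mathfrak{A}_N$, the torsion subgroup has order invertible in $k'$. As in (b) above, $k'[U]/I^n\simeq k'[\Z^r]/I^n$, which is free over $k'$. So the inclusion of $I^n$ in $k'[U]$ splits. Passing to filtered colimits gives $K_n(T)=0$.
\end{proof}

A {\em cover} of $T$ is a jointly epimorphic family $T_i\to T$. A functor $\Psi:\E^{op}\to\Ab$ is {\em locally zero} if each element of each $\Psi(T)$ restricts to zero on all members of some cover. Since covers compose, this property passes to subfunctors, quotients and extensions.

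For a tower $M$ of functors $\A\to k\Mod$, define $E^j(M,F):\E^{op}\to\Ab$ by
\[
E^j(M,F)(T)=\colim_n\Ext^j(M_n\otimes T,F).
\]
A short exact sequence of towers whose values are split sequences of $k$-modules gives a long exact sequence of these functors.

\section{Proofs}

\subsection{The case of bounded torsion}\label{suff}

Here $k=k_\E$. The core of the argument is the following vanishing result.

\begin{pr}\label{key}
Suppose that $V$ takes values in $\mathfrak{A}_N$. For every analytic $F$ and every $j\ge0$, the functor $E^j((I^n)_n,F)$ is locally zero.
\end{pr}

\begin{proof}
Consider the tower of normalized bar complexes $C_s=(I^{\otimes s}\otimes I^n)_n$, $s\ge0$, with differential
\[
x_1\otimes\dots\otimes x_{s+1}\mapsto\sum_{i=1}^s(-1)^{i-1}x_1\otimes\dots\otimes x_ix_{i+1}\otimes\dots\otimes x_{s+1}.
\]
Its homology is $H_s(V;I^n)$. Let $B_s\subset Z_s$ be the towers of boundaries and cycles, so that $Z_0=C_0=(I^n)_n$.

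By Proposition~\ref{unif}, for each $n$ there is $m$ with $Z_{s,m}\subset B_{s,n}$. Hence $E^*(Z_s,F)\simeq E^*(B_s,F)$. The sequences $0\to Z_{s+1}\to C_{s+1}\to B_s\to0$ have split values, because $B_s$ takes free values. With \eqref{adj}, we obtain exact sequences
\begin{equation}\label{les}
E^{j-1}(Z_{s+1},F)\to E^j(Z_s,F)\to E^j(C_{s+1},F)\simeq E^j(C_0,\Delta^{s+1}F).
\end{equation}

We prove by induction on $j$ that $E^j(Z_s,F)$ is locally zero for all $s$ and all analytic $F$. There is nothing to prove for $j<0$. By the induction hypothesis, the second arrow of \eqref{les} has locally zero kernel. As $\Delta^{s+1}F$ is analytic, it is enough to treat $s=0$.

Take $s=0$ in \eqref{les}, for the functors $F,\Delta F,\dots,\Delta^{t-1}F$ in turn, and compose. We find that for every $t$ the map
\[
\mu_t^*:E^j(C_0,F)\to E^j(C_t,F)
\]
induced by the multiplication $\mu_t:I^{\otimes t}\otimes I^n\to I^n$ has locally zero kernel.

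Now let $\xi\in\Ext^j(I^n\otimes T,F)$. We claim that, after restriction to any member of a suitable cover of $T$, there is $t\ge n$ such that $\xi$ vanishes on $I^{\otimes t}\otimes T$. By \eqref{adj}, the pullback of $\xi$ to $I^{\otimes n}\otimes T$ is a class in $\Ext^j_\E(T,\Delta^nF(0))$.
\begin{itemize}
\item If $j>0$, this class is killed by an epimorphism onto $T$. Take $t=n$.
\item If $j=0$, it is a morphism $T\to\Delta^nF(0)=\bigcup_d\Delta^nF_d(0)$, where $F_d$ is the largest subfunctor of $F$ of degree at most $d$. The inverse images $T_d$ of the $\Delta^nF_d(0)$ cover $T$. On $T_d$, the morphism $\xi$ takes values in $F_d$. By \eqref{van}, any $t>\max(d,n)$ will do.
\end{itemize}
The map $\mu_t$ factors through $I^{\otimes t}\to I^n$: multiply the last two factors first. So each of these restrictions of $\xi$ lies in the kernel of some $\mu_t^*$, which is locally zero. This completes the induction.
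\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
By Lemma~\ref{eff}, we must efface each class $\xi\in\Ext^j(X,F)$ with $j\ge1$ and $X$, $F$ analytic. We may assume that $X$ is a generator $(P/I^n)\otimes T$. Let $N$ be the integer given by (B) for the object $a$. Since $\Ext^j(P\otimes T,F)=\Ext^j_\E(T,F(a))$, after replacing $T$ by an object mapping onto it we may assume that $\xi$ vanishes on $P\otimes T$.

Let $J_n(T)$ be the image of $I^n\otimes T$ in $P\otimes T$, so that
\[
0\to J_n(T)\to P\otimes T\to(P/I^n)\otimes T\to0
\]
is exact. Then $\xi$ is the coboundary of a class $\eta\in\Ext^{j-1}(J_n(T),F)$. By Proposition~\ref{key}, there are a cover $T_i\to T$ and integers $m_i\ge n$ such that $\eta$ vanishes on $I^{m_i}\otimes T_i$. Refining the cover, we may assume that each $T_i$ has bounded $N$-torsion.

By Lemma~\ref{tors}, for large $l_i$ the inclusion $J_{l_i}(T_i)\subset J_{m_i}(T_i)$ factors through $I^{m_i}\otimes T_i$. So $\eta$ vanishes on $J_{l_i}(T_i)$, and $\xi$ vanishes on $(P/I^{l_i})\otimes T_i$. These polynomial functors cover $X$.
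\end{proof}

\subsection{Necessity of the bounds}

From now on $\E=\Lambda\Mod$ and $k=\Z$, and $\Tor$ means $\Tor_1^\Z$. Fix $a$. Then $I^2\to I$ is a resolution of $V=I/I^2$ with free values.

\begin{lm}\label{lift}
Let $0\to G\to Y\xrightarrow{\partial}Q\to F\to0$ be exact, with $F$ and $G$ polynomial and $Q=I^{\otimes i}\otimes\Lambda$. Suppose that its class is in the image of $\theta^2$. Then, for all large $n$, every morphism $u:I^n\otimes X\to Y$ satisfies $\ker\partial u=\ker u$.
\end{lm}

\begin{proof}
The class is killed by an epimorphism $F'\to F$ with $F'$ analytic. The functor $\Hom(Q,-)=\Delta^i(-)(0)$ is exact and commutes with directed unions. So $Q\to F$ lifts to a morphism $Q\to F'$ with polynomial image $Q/K$.

Our class vanishes in $\Ext^2(Q/K,G)\simeq\Ext^1(K,G)$. This means that $\partial^{-1}(K)\to K$ has a section $\sigma$. Let $n$ exceed the degrees of $Q/K$ and $G$. By \eqref{van}, $\partial u$ takes values in $K$. By \eqref{van} again, $u-\sigma\partial u$, which takes values in $G$, is zero.
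\end{proof}

We also need an elementary relation. Let $v\in V(b)$ have finite order $q$, and put $x=[v]-1$. Then
\begin{equation}\label{rel}
c_n\,qx\in I^n,\qquad\text{where }c_n=(n!)^n.
\end{equation}
Indeed, $(1+x)^q=1$ gives $qx=-\sum_{i\ge2}\binom qix^i$, and $q$ divides $i\binom qi$. Hence $n!\,qx\in I\cdot qx+I^n$, and it remains to iterate $n$ times.

In the next two lemmas, $q>1$ is a power of a prime $p$ and is the order of some element $v$ of some $V(b)$. The first lemma uses the same kind of obstruction as \cite[Proposition 1.10]{Dj}.

\begin{lm}\label{test1}
Suppose that $\theta^2$ is surjective on additive functors. Then $\Lambda$ has bounded $p$-torsion. Moreover, there is $n$, depending only on $a$, such that $q<n$ whenever ${}_p\Lambda\ne0$.
\end{lm}

\begin{proof}
Apply Lemma~\ref{lift} to the sequence
\[
0\to\Tor(V,\Lambda)\to I^2\otimes\Lambda\to I\otimes\Lambda\to V\otimes\Lambda\to0
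\]
and to $u:I^n\otimes\Lambda\to I^2\otimes\Lambda$. It shows that $\Tor(I/I^n,\Lambda)\to\Tor(V,\Lambda)$ is zero for some $n\ge2$. Therefore any homomorphism into $V(b)$ that lifts to $(I/I^n)(b)$ induces zero on $\Tor(-,\Lambda)$.

Let $\iota:\Z/p\to V(b)$ be the injection $1\mapsto(q/p)v$. It induces an injection on $\Tor(-,\Lambda)$.

By \eqref{rel} applied to $(q/p)v$, the composite $\Z/c_np\to\Z/p\xrightarrow{\iota}V(b)$ lifts. The first arrow induces multiplication by $c_n$ from ${}_{c_np}\Lambda$ to ${}_p\Lambda$, which is therefore zero. So $c_n$ kills the $p$-primary torsion of $\Lambda$.

Suppose that $q\ge n$. The element $w=\sum_{0<i<q}\frac1p\binom qix^i$ satisfies $pw=-x^q\in I^n$ and $w\equiv(q/p)x$ modulo $I^2$. So $\iota$ itself lifts, and ${}_p\Lambda=0$.
\end{proof}

\begin{lm}\label{test2}
Suppose that $\theta^2$ is surjective on functors of degree at most $2$. Then there is $n$, depending only on $a$, such that $q$ divides $c_n$ whenever ${}_p\Lambda=0$ and $p\Lambda\ne\Lambda$.
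\end{lm}

\begin{proof}
Tensor the square of the complex $I^2\to I$ with $\Lambda$. We obtain
\[
I^2\otimes I^2\otimes\Lambda\to(I^2\otimes I\oplus I\otimes I^2)\otimes\Lambda\to I\otimes I\otimes\Lambda.
\]
Its homology is that of $V\otimes^{\mathbf L}V\otimes^{\mathbf L}\Lambda$. This is the diagonal of a biadditive functor, so it has degree at most $2$. Let $Y$ be the cokernel of the first arrow. Apply Lemma~\ref{lift} to $\partial:Y\to I\otimes I\otimes\Lambda$ and to the natural map
\[
u:(I^n\otimes I\oplus I\otimes I^n)\otimes\Lambda\to Y.
\]
By \eqref{rel}, the element $z=c_nq\,x\otimes x$ belongs both to $I^n\otimes I$ and to $I\otimes I^n$. The element $(z,-z)\otimes1$ is killed by $\partial u$, hence by $u$. So $z\otimes1\in I\otimes I\otimes\Lambda$ lies in the image of $I^2\otimes I^2\otimes\Lambda$.

Choose a character $V(b)\to\Q/\Z$ sending $v$ to $1/q$. The group $I(b)$ is free, with $x$ as a basis element, so the character lifts to $f:I(b)\to\Q$ with $f(x)=1/q$. Then $f(I^2(b))\subset\Z$. Applying $f\otimes f\otimes\mathrm{id}$, we get
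\[
(c_n/q)\otimes1=1\otimes\lambda\quad\text{in }\Q\otimes\Lambda,\quad\text{for some }\lambda\in\Lambda.
\]
For $\Lambda=\Z$, this already says that $q$ divides $c_n$.

In general it says that $m(c_n-q\lambda)=0$ in $\Lambda$ for some $m\ge1$. We may take $m$ prime to $p$, since ${}_p\Lambda=0$. If $q$ did not divide $c_n$, cancelling powers of $p$ would put an integer prime to $p$ in $p\Lambda$. This would force $p\Lambda=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
By the two lemmas, only finitely many prime powers $q=p^e>1$ with $p\Lambda\ne\Lambda$ occur as orders of elements of the groups $V(b)$. Their least common multiple $N$ kills the torsion of $k_\E\otimes V(b)$ for all $b$. By Lemma~\ref{test1}, $\Lambda$ has bounded $p$-torsion for each prime $p$ dividing $N$, so it has bounded $N$-torsion.
\end{proof}

\subsection{Remaining proofs}

\begin{proof}[Proof of Theorems~\ref{thp} and~\ref{thz}]
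For these targets $k_\E$ is $\Z_{(p)}$ and $\Z$ respectively, and condition~1 is (B). So Theorem~\ref{main} gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. The implication $3\Rightarrow1$ is Lemma~\ref{test1} for $\Lambda=\Fp$, and part 2 of Theorem~\ref{main} for $\Lambda=\Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
Let $G$ be additive; then $2$ acts invertibly on it. Fix $a$ and $n\ge1$. We use the bar complex $C_s=I^{\otimes s}\otimes I^n$, with cycles $Z_s$ and boundaries $B_s$, so that $B_0=I^{n+1}$.

For $s\ge1$ we have $\Ext^*(C_s,G)=\Ext^*(I^n,\Delta^sG)=0$, because $\Delta^sG$ is constant and $I^n(0)=0$. Hence $\Hom(B_s,G)=0$ and $\Ext^{j+1}(B_s,G)\simeq\Ext^j(Z_{s+1},G)$ for $s\ge0$. In particular, $\Ext^1(B_s,G)\simeq\Hom(H_{s+1}(V;I^n),G)$. It follows that
\[
\Ext^1(P/I^{n+1},G)=0,\qquad\Ext^2(P/I^{n+1},G)\simeq\Hom(H_1(V;I^n),G).
\]
For $n=1$ we have $H_s(V;I)=H_{s+1}(V)$, and $0\to B_1\to Z_1\to H_2(V)\to0$ gives an exact sequence
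\[
\Ext^1(H_2(V),G)\to\Ext^3(P/I^2,G)\to\Hom(H_3(V),G).
\]
We show that all these groups vanish.

The automorphism $-\mathrm{id}$ of the objects of $\A$ acts trivially on $H_2(V)$, the exterior square of $V$. It acts by $-1$ on $G$. So $\Ext^1(H_2(V),G)$ is killed by $2$, and is zero.

Next let $\Phi$ be $H_1(-;I^n)$ or $H_3$. A morphism $\Phi\circ V\to G$ factors through $\bar\Phi\circ V$, where $\bar\Phi$ is the largest additive quotient of $\Phi$. As $\bar\Phi$ commutes with finite sums and filtered colimits, it suffices to see that $2\bar\Phi(U)=0$ for cyclic $U$. For such $U$ we have $I(U)^n\simeq I(U)$ as modules, so $H_1(U;I(U)^n)\simeq H_2(U)=0$. Also, $-\mathrm{id}$ acts trivially on $H_3(U)$ and by $-1$ on $\bar H_3(U)$.

The functors $P/I^{n+1}$ generate $\F_\infty$, so all classes of degree $1$ or $2$ with values in $G$ are effaceable. An additive $F$ is a quotient of a sum of functors $P/I^2=\Z\oplus V$, so the classes in $\Ext^3(F,G)$ are effaceable too. Lemma~\ref{eff} finishes the proof.
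\end{proof}

\begin{thebibliography}{9}

\bibitem{Dj}
A.~Djament.
\newblock Groupes d'extensions et foncteurs polynomiaux.
\newblock arXiv:1407.3941, 2014.

\bibitem{DPV}
A.~Djament, T.~Pirashvili and C.~Vespa.
\newblock Cohomologie des foncteurs polynomiaux sur les groupes libres.
\newblock {\em Doc. Math.}, 21:205--222, 2016.

\bibitem{EML}
S.~Eilenberg and S.~Mac~Lane.
\newblock On the groups $H(\Pi,n)$. II. Methods of computation.
\newblock {\em Ann. of Math. (2)}, 60:49--139, 1954.

\bibitem{FLS}
V.~Franjou, J.~Lannes and L.~Schwartz.
\newblock Autour de la cohomologie de Mac Lane des corps finis.
\newblock {\em Invent. Math.}, 115:513--538, 1994.

\bibitem{Gr}
A.~Grothendieck.
\newblock Sur quelques points d'alg\`ebre homologique.
\newblock {\em T\^ohoku Math. J. (2)}, 9:119--221, 1957.

\bibitem{Mo}
M.~Morrow.
\newblock Pro cdh-descent for cyclic homology and $K$-theory.
\newblock arXiv:1211.1813.

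\bibitem{P88}
T.~Pirashvili.
\newblock Higher additivizations.
\newblock {\em Trudy Tbiliss. Mat. Inst. Razmadze}, 91:44--54, 1988.

\bibitem{P93}
T.~Pirashvili.
\newblock Polynomial approximation of Ext and Tor groups in functor categories.
\newblock {\em Comm. Algebra}, 21:1705--1719, 1993.

\end{thebibliography}
\end{document}
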